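\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\epv}[1]{\varepsilon^\vee_{#1}}
\newcommand{\et}[1]{\widetilde e_{#1}}
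\newcommand{\ft}[1]{\widetilde f_{#1}}
\newcommand{\ev}[1]{\widetilde e^{\,\vee}_{#1}}
\newcommand{\fv}[1]{\widetilde f^{\,\vee}_{#1}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Categorifying the tensor product of $B^{1,1}$ and a fundamental
crystal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kvinge and Vazirani showed that, in classical affine type, a simple module
over a cyclotomic KLR algebra of fundamental weight is a quotient of the
module induced from a ``trivial'' module and a smaller cyclotomic simple
module. They also showed that the crystal operators act on the two factors by
the tensor product rule. We give a short proof that treats all types and all
Dynkin nodes at once. It rests on a shifted form of the Kashiwara embedding.
The same argument proves their conjecture on the cosocle of the induced module
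and removes their restrictions in small rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Lauda and Vazirani \cite{LV} identify the simple modules of a
Khovanov-Lauda-Rouquier (KLR) algebra with the nodes of $B(\infty)$, and those
of its cyclotomic quotient $R^\Lambda$ with the nodes of $B(\Lambda)$. In
affine type, highest weight crystals are related to each other by embeddings
\begin{equation}\label{eq-intro}
B(\Lambda_i)\hookrightarrow B^{1,1}\otimes B(\mu),
\end{equation}
where $B^{1,1}$ is a Kirillov-Reshetikhin crystal. These are isomorphisms when
$B^{1,1}$ is perfect and $\Lambda_i$ has level $1$ \cite{KKMMNN}. Kvinge and
Vazirani \cite{KV}, extending Vazirani's work in type $A$ \cite{V}, lift
\eqref{eq-intro} to modules. They write a simple $R^{\Lambda_i}$-module $A$ as
a quotient of $\Ind T_p\boxtimes\Rc(A)$, where $T_p$ is an explicit module
attached to a path $p$ in $B^{1,1}$ and $\Rc(A)$ is a simple $R^\mu$-module.
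They then show that the crystal operators obey the tensor product rule on this
pair. We give a new proof of both statements.

The proof in \cite{KV} lengthens $T_p$ one step at a time and controls the
composition factors that appear at each step. It divides the Dynkin nodes into
three classes, uses a classification of simple modules in rank $2$, and needs
a second case analysis for the crystal operators. We argue in the opposite
order and begin with the tensor product rule. In any symmetrizable type, a
shift of the Kashiwara embedding by $\mu$ attaches to each simple module $A$ a
pair $M\otimes N$ which obeys that rule, and $A$ is the cosocle of
$\Ind M\boxtimes N$. The crystal $B^{1,1}$ enters only at the end, where the
single inequality \eqref{eq-key} shows that the left factor is some $T_p$.

Apart from definitions, we use nothing from \cite{KV}. The results on KLR
algebras that we quote are the standard ones in Section \ref{sec-KLR}. The
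argument also proves \cite[Conjecture 7.2]{KV}, and it covers type $A^{(1)}_1$
and the ``forbidden'' nodes of $D^{(2)}_3$, $D^{(1)}_4$ and $B^{(1)}_3$, which
are set aside in \cite{KV}.

Several of the ideas come from earlier work. The procedure that strips letters
from $A$ until it becomes an $R^\mu$-module is that of \cite{V,KV}. As a map
of crystals, our $A\mapsto M\otimes N$ is the limit for large $\lambda$ of the
usual embedding $B(\lambda+\mu)\hookrightarrow B(\lambda)\otimes B(\mu)$,
which also underlies Kashiwara's embedding \cite{Kas}. Proposition
\ref{prop-head} was suggested by Webster's standard modules \cite{Web} and by
Losev and Webster's description of the crystal of a tensor product
categorification \cite{LW}, although we use neither. The closest statement we
know is due to Kim and Park \cite{KP}. For symmetric KLR algebras in
characteristic $0$, they identify the cosocle of such an induced module under
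the assumption that it is simple. Isolating a composition factor by maximizing
$\epv j$ is a technique of Grojnowski and Vazirani \cite{GV}.

\section{Background and notation}

\subsection{Cartan datum}

Fix a symmetrizable Cartan matrix $[a_{ij}]_{i,j\in I}$, with simple roots
$\alpha_j$, simple coroots $h_j$ and fundamental weights $\Lambda_j$, so that
$a_{ij}=\langle h_i,\alpha_j\rangle$. Let
$Q^+=\bigoplus_j\mathbb Z_{\ge0}\alpha_j$ and
$P^+=\bigoplus_j\mathbb Z_{\ge0}\Lambda_j$. We write $|\nu|$ for the height of
$\nu\in Q^+$, and $\mu_j=\langle h_j,\mu\rangle$ for $\mu\in P^+$. For an
integer $x$ put $x_+=\max\{x,0\}$. The Cartan matrix is arbitrary in Sections
\ref{sec-KLR} and \ref{sec-Phi}, and is of a type listed in Table
\ref{table-beads} in Sections \ref{sec-paths}, \ref{sec-T} and \ref{sec-main}.

\subsection{Review of crystals}

We use crystals in the sense of \cite{Kas}. In particular
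$\ph_j(b)=\ep_j(b)+\langle h_j,\wt b\rangle$. Tensor factors are ordered as in
\cite{KV}, which is opposite to \cite{Kas}. Thus weights add,
\begin{equation}\label{eq-phi-tensor}
\ph_j(b\otimes b')=\max\{\ph_j(b),\ \ph_j(b')+\langle h_j,\wt b\rangle\},
\end{equation}
and
\begin{align}
\et j(b\otimes b')&=
\begin{cases}\et jb\otimes b'&\text{if }\ep_j(b)>\ph_j(b'),\\
b\otimes\et jb'&\text{if }\ep_j(b)\le\ph_j(b'),\end{cases}\label{eq-e-tensor}\\
\ft j(b\otimes b')&=
\begin{cases}\ft jb\otimes b'&\text{if }\ep_j(b)\ge\ph_j(b'),\\
b\otimes\ft jb'&\text{if }\ep_j(b)<\ph_j(b').\end{cases}\label{eq-f-tensor}
\end{align}
This product is associative. By \eqref{eq-phi-tensor}, if $\ft j$ acts on the
left factor then $\ph_j(b\otimes b')=\ph_j(b)$, and if it acts on the right
factor then $\ep_j(b\otimes b')=\ep_j(b')$.

In this paper a \emph{morphism} is a map of crystals that preserves $\wt$ and
every $\ph_j$ (equivalently, every $\ep_j$) and commutes with every $\ft j$.
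A tensor product of morphisms is a morphism.

The elementary crystal $Z_j=\{z_j^c\mid c\in\mathbb Z\}$ has
$\wt z_j^c=-c\alpha_j$, $\ep_j(z_j^c)=c$, $\ph_j(z_j^c)=-c$ and
$\ft jz_j^c=z_j^{c+1}$. For $j'\ne j$ it has $\ep_{j'}=\ph_{j'}=-\infty$, so
in the products $z_j^c\otimes b$ below, $\ft{j'}$ always acts on $b$.

\section{Key definitions: beads and cyclotomic paths}\label{sec-paths}

Each of the graphs $B^{1,1}$ drawn in \cite[Section 2.3]{KV} is a cycle of
\emph{beads}, where the last node of one bead is the first node of the next.
A bead is one of the following:
\begin{itemize}
\item a \emph{single} bead $j$, which is one $j$-arrow;
\item a \emph{double} bead $jj$, which is two consecutive $j$-arrows;
\item a \emph{diamond} $\{j,j'\}$, which consists of two routes of length two,
colored $j,j'$ and $j',j$, with different middle nodes.
\end{itemize}
Table \ref{table-beads} lists the beads. The colors of double beads are those
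of class $\mathcal B$ in \cite{KV}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Type&Rank&Beads in cyclic order\\ \hline\hline
$A^{(1)}_\ell$&$\ell\ge1$&$0,1,\dots,\ell$\\
$C^{(1)}_\ell$&$\ell\ge2$&$0,1,\dots,\ell-1,\ell,\ell-1,\dots,1$\\
$A^{(2)}_{2\ell}$&$\ell\ge2$&$00,1,\dots,\ell-1,\ell,\ell-1,\dots,1$\\
$A^{(2)\dagger}_{2\ell}$&$\ell\ge2$&$0,1,\dots,\ell-1,\ell\ell,\ell-1,\dots,1$\\
$D^{(2)}_{\ell+1}$&$\ell\ge2$&$00,1,\dots,\ell-1,\ell\ell,\ell-1,\dots,1$\\
$D^{(1)}_\ell$&$\ell\ge4$&$\{0,1\},2,\dots,\ell-2,\{\ell-1,\ell\},\ell-2,\dots,2$\\
$B^{(1)}_\ell$&$\ell\ge3$&$\{0,1\},2,\dots,\ell-1,\ell\ell,\ell-1,\dots,2$\\
$A^{(2)}_{2\ell-1}$&$\ell\ge3$&$\{0,1\},2,\dots,\ell-1,\ell,\ell-1,\dots,2$\\
\hline
\end{tabular}
\caption{The crystals $B^{1,1}$.}\label{table-beads}
\end{table}

Comparing the table with the Cartan matrices gives two properties. They are
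used only to check that the modules $T_p$ exist.
\begin{enumerate}[(B1)]
\item If $j$ and $j'$ are colors of neighboring beads then $a_{jj'}<0$, and
$a_{jj'}=-2$ if the bead of $j$ is double. The colors of a diamond $\{j,j'\}$
satisfy $a_{jj'}=0$.
\item If three consecutive arrows have colors $j,j',j$, then each of them is a
single bead and $a_{jj'}=-2$.
\end{enumerate}

For a node $b$, the numbers $\ep_j(b)$ and $\ph_j(b)$ count the consecutive
$j$-arrows entering and leaving $b$. Put $\ep(b)=\sum_j\ep_j(b)\Lambda_j$ and
$\ph(b)=\sum_j\ph_j(b)\Lambda_j$.

A \emph{path} $p$ of length $k\ge0$ is a directed walk in $B^{1,1}$. We write
$p(0),\dots,p(k-1)$ for its colors and set $\gamma_p=\sum_t\alpha_{p(t)}$.
Concatenation is written $q\star s$, and in a concatenation $j$ stands for a
single $j$-arrow. If $p$ runs from $b_0$ to $b$, the crystal axioms give
\begin{equation}\label{eq-weight}
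\ph_j(b)-\ep_j(b)=\ph_j(b_0)-\ep_j(b_0)-\langle h_j,\gamma_p\rangle .
\end{equation}
Two paths are \emph{equivalent} if they have the same first node, last node
and length. They then differ only in their routes through the diamonds that
they cross completely.

\begin{definition}\label{def-cyc}
A path of length at least $1$ is \emph{cyclotomic of tail weight}
$(\mu,\Lambda_i)$ if its first node $b_0$ satisfies $\ep(b_0)=\mu$ and
$\ph(b_0)=\Lambda_i$.
\end{definition}

The cyclotomic paths of \cite[Section 3]{KV} are those for which $\mu$ is a
fundamental weight, there called $\Lambda_{p(-1)}$. Indeed, the first two of
their four conditions say that $b_0$ does not begin a double bead or a
diamond, and the last two say that $\ep(b_0)$ is fundamental. We will not need
$\mu$ to be fundamental. Every $i\in I$ then occurs, since we may take for
$b_0$ the source of an $i$-arrow that finishes a bead. Note that, when
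$\ph(b_0)=\Lambda_i$, we have $\mu_i=0$ unless $i$ is the color of a double
bead.

\section{The KLR algebra and its functors}\label{sec-KLR}

\subsection{Definition of $R(\nu)$}

Let $\nu\in Q^+$ have height $m$. The graded $\mathbb C$-algebra $R(\nu)$ of
\cite{KL1,KL2} has generators $x_1,\dots,x_m$ and $\psi_1,\dots,\psi_{m-1}$,
together with orthogonal idempotents $1_\bi$ that sum to $1$. These are indexed
by the words $\bi=(i_1,\dots,i_m)$ with $\sum_r\alpha_{i_r}=\nu$. The $x_r$
have positive degree and commute with each other and with the $1_\bi$. The
other relations are $\psi_r1_\bi=1_{s_r\bi}\psi_r$,
$\psi_r\psi_t=\psi_t\psi_r$ for $|r-t|>1$, and the following, in which $j=i_r$
and $j'=i_{r+1}$:
\begin{align}
(\psi_rx_t-x_{s_r(t)}\psi_r)1_\bi
&=\delta_{jj'}(\delta_{t,r}-\delta_{t,r+1})1_\bi,\label{eq-dot}\\
\psi_r^21_\bi&=\begin{cases}0&\text{if }j=j',\\
1_\bi&\text{if }a_{jj'}=0,\\
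(x_r^{-a_{jj'}}+x_{r+1}^{-a_{j'j}})1_\bi&\text{if }a_{jj'}<0,
\end{cases}\label{eq-square}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})1_\bi
&=\delta_{j,i_{r+2}}\sum_{0\le t<-a_{jj'}}
x_r^tx_{r+2}^{-a_{jj'}-1-t}1_\bi.\label{eq-braid}
\end{align}

Modules are graded and finite dimensional. We ignore grading shifts, and
$\HOM$ denotes homomorphisms of all degrees. An $R(\nu)$-module $X$ has weight
$\wt X=-\nu$ and height $|\nu|$. Its \emph{words} are the $\bi$ with
$1_\bi X\ne0$. For $X\neq0$, let $\ep_j(X)$, respectively $\epv j(X)$, be the
largest $n$ such that some word of $X$ ends, respectively begins, with $n$
letters $j$. We write $\one$ and $L(j)$ for the one-dimensional modules over
$R(0)$ and $R(\alpha_j)$.

For $\mu\in P^+$, let $\Rep^\mu$ be the category of modules killed by all the
elements $x_1^{\mu_{i_1}}1_\bi$, and let $\pr_\mu X$ be the largest quotient
of $X$ that lies in $\Rep^\mu$.

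\subsection{Induction, restriction and crystal operators}

We abbreviate $\Ind X\boxtimes Y$ to $X\circ Y$. For an $R(\nu)$-module $X$,
let $e_j^\vee X$ be the sum of the spaces $1_\bi X$ with $i_1=j$, regarded as
an $R(\nu-\alpha_j)$-module. For simple $X$ put
\[
\ev jX=\soc e_j^\vee X,\qquad \fv jX=\cosoc(L(j)\circ X).
\]
The operators $\et j$ and $\ft j$ are defined in the same way at the right end
of words, so that $\ft jX=\cosoc(X\circ L(j))$.

\begin{proposition}[{\cite{KL1,KL2}, \cite[Section 2]{LV}}]\label{prop-facts}
\mbox{}
\begin{enumerate}[(K1)]
\item Induction is exact, associative and left adjoint to restriction. The
words of $X\circ Y$ are the shuffles of words of $X$ with words of $Y$. In
particular $\epv j(X\circ Y)=\epv j(X)+\epv j(Y)$. A simple module is
determined by its character, and $L(j)\circ L(j)$ is simple.
\item Let $X$ be simple and $n=\epv j(X)$. Then $\fv jX$ is simple with
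$\epv j=n+1$, and every composition factor of the radical of $L(j)\circ X$ has
$\epv j\le n$.
\item Let $X$ be simple and $n=\epv j(X)>0$. Then $\ev jX$ is the unique simple
module $Y$ with $\fv jY\cong X$. Every composition factor of $e_j^\vee X$ not
isomorphic to $\ev jX$ has $\epv j<n-1$. If $n=1$ then $e_j^\vee X=\ev jX$.
\item A simple module $X$ lies in $\Rep^\mu$ if and only if
$\epv j(X)\le\mu_j$ for all $j$.
\end{enumerate}
The mirror images of (K2) and (K3) hold for $\ft j$, $\et j$ and $\ep_j$.
\end{proposition}

The isomorphism classes of simple modules form a crystal $\B$ under
$\wt,\ep_j,\et j,\ft j$, and every element of $\B$ is reached from $\one$ by
operators $\ft j$. Let $\B_\mu$ be the same crystal with all weights shifted
by $\mu$. It has the same elements and the same $\ep_j,\et j,\ft j$, but
$\ph_j$ is replaced by
\[
\ph_j^\mu(X)=\mu_j+\ph_j(X)=\mu_j+\ep_j(X)+\langle h_j,\wt X\rangle .
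\]
The last result we quote is the Kashiwara embedding for KLR modules.

\begin{proposition}[{\cite[Section 7]{LV}}]\label{prop-Kas}
For each $j\in I$, the following map is an injective morphism:
\[
\Psi_j\colon\B\to Z_j\otimes\B,\qquad
\Psi_j(A)=z_j^n\otimes(\ev j)^nA,\quad\text{where }n=\epv j(A).
\]
\end{proposition}

By \eqref{eq-phi-tensor}, if $\Psi_j(A)=z_j^n\otimes X$ then
\begin{equation}\label{eq-phi}
\ph_j^\mu(A)=\mu_j-n+(\ph_j(X)-n)_+ .
\end{equation}
In particular $\ph_j^\mu(A)\ge0$ for every simple $A\in\Rep^\mu$.

\section{$\Rep^\mu$ and the maps $\Phi$ and $\Theta$}\label{sec-Phi}

Fix $\mu\in P^+$. For a simple module $A$ put
\[
c_j(A)=(\epv j(A)-\mu_j)_+ .
\]
By (K4), $A$ lies in $\Rep^\mu$ exactly when all the $c_j(A)$ vanish.

\subsection{The shifted Kashiwara embedding}

The map $\Psi_j$ removes every initial letter $j$. We now remove only those in
excess of $\mu_j$.

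\begin{lemma}\label{lem-shift}
The following map is a morphism:
\[
\Psi_j^\mu\colon\B_\mu\to Z_j\otimes\B_\mu,\qquad
\Psi_j^\mu(A)=z_j^c\otimes(\ev j)^cA,\quad\text{where }c=c_j(A).
\]
\end{lemma}

\begin{proof}
Weights are clearly preserved. Put $A'=(\ev j)^cA$ and write
\[
\Psi_j(A)=z_j^n\otimes X,\qquad \Psi_j(A')=z_j^{n-c}\otimes X .
\]
If $j'\ne j$, then $\ft{j'}$ acts on $X$ in both products, and
$\ep_{j'}(A)=\ep_{j'}(X)=\ep_{j'}(A')$. Hence $\Psi_j^\mu$ commutes with
$\ft{j'}$ and preserves $\ep_{j'}$. It remains to treat the color $j$.

Suppose $n<\mu_j$. Then $c=0$, and $\ph_j^\mu(A)>0$ by \eqref{eq-phi}. So
$\ph_j(z_j^0\otimes A)=\ph_j^\mu(A)$ and
$\ft j(z_j^0\otimes A)=z_j^0\otimes\ft jA$. The latter equals
$\Psi_j^\mu(\ft jA)$, because $\epv j(\ft jA)\le n+1\le\mu_j$.

Suppose $n\ge\mu_j$, so that $n-c=\mu_j$, and put $d=\ph_j(X)$. By
\eqref{eq-phi} we have $\ph_j^\mu(A')=(d-\mu_j)_+$, and hence
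\[
\ph_j(z_j^c\otimes A')=-c+\bigl((d-\mu_j)_+-c\bigr)_+=-c+(d-n)_+=\ph_j^\mu(A).
\]
If $n\ge d$, then $\ft j$ acts on the left factor of both $z_j^n\otimes X$ and
$z_j^c\otimes A'$. If $n<d$, it acts on the right factor of both, and also on
the right factor of $\Psi_j(A')$. In either case
$\Psi_j^\mu(\ft jA)=\ft j\Psi_j^\mu(A)$.
\end{proof}

\begin{proposition}\label{prop-Phi}
There is a unique morphism $\Phi\colon\B_\mu\to\B\otimes\B_\mu$ with
$\Phi(\one)=\one\otimes\one$. If $\Phi(A)=M\otimes N$, then:
\begin{enumerate}
\item $\epv j(M)=c_j(A)$ for all $j$. In particular $M=\one$ if and only if
$A\in\Rep^\mu$, and in that case $N=A$.
\item If $\epv j(M)>0$, then $\Phi(\ev jA)=\ev jM\otimes N$.
\item $N\in\Rep^\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that $A$ is \emph{matched} with $M\otimes N$ if one and the same sequence
of operators $\ft{j'}$ carries $\one$ to $A$ and $\one\otimes\one$ to
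$M\otimes N$. Every $A$ has a match. If $M=\one$, then every operator acted on
the right factor, so $N=A$. We show by induction on the height of $A$ that a
matched pair has the following properties for every $j$, where $c=c_j(A)$:
\begin{enumerate}[(a)]
\item $\epv j(M)=c$, and $(\ev j)^cA$ is matched with $(\ev j)^cM\otimes N$;
\item $\ph_j^\mu(A)=\ph_j(M\otimes N)$.
\end{enumerate}

For (a), apply the given operators one at a time to the two elements
\[
z_j^0\otimes\one\in Z_j\otimes\B_\mu,\qquad
z_j^0\otimes(\one\otimes\one)\in Z_j\otimes(\B\otimes\B_\mu).
\]
Suppose that before some step the left factors are equal and the right factors
are matched, as they are at the start. The right factors have smaller height
than $A$, so they satisfy (b) for all colors. The next operator therefore acts
on the same side in both products. Hence the final two elements also have
equal left factors and matched right factors. By Lemma \ref{lem-shift} and
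Proposition \ref{prop-Kas}, these elements are
\begin{equation}\label{eq-two}
\Psi_j^\mu(A)\qquad\text{and}\qquad(\Psi_j\otimes\id)(M\otimes N).
\end{equation}
This proves (a).

For (b), first let $M\ne\one$ and choose $j$ with $\epv j(M)>0$. The matched
right factors in \eqref{eq-two} then have smaller height than $A$, so they
satisfy (b). Thus the two elements \eqref{eq-two} have the same $\ph_{j'}$ for
every $j'$. Since $\Psi_j^\mu$ and $\Psi_j\otimes\id$ are morphisms, (b)
follows. If $M=\one$, then $N=A$, and $A\in\Rep^\mu$ by (a). So
$\ph_j(\one\otimes A)=\ph_j^\mu(A)_+=\ph_j^\mu(A)$. This completes the
induction.

If $A\in\Rep^\mu$, then (a) shows that its only match is $\one\otimes A$.
Otherwise some $c=c_j(A)$ is positive, and (a) shows that any match of $A$ is
obtained from a match of $(\ev j)^cA$ by applying $(\fv j)^c$ to the left
factor. By induction on height, $A$ has a unique match $\Phi(A)$, and (3)
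holds. The map $\Phi$ preserves weights and commutes with all $\ft j$ by
construction, so it is a morphism by (b). Part (1) follows from (a). Part (2)
follows by comparing (a) for $A$ with (a) for $\ev jA$, since
$c_j(\ev jA)=c-1$.
\end{proof}

\subsection{Interaction of $\Phi$ and induction}

\begin{proposition}\label{prop-head}
If $\Phi(A)=M\otimes N$, then $\cosoc(M\circ N)\cong A$, and $A$ occurs exactly
once as a composition factor of $M\circ N$.
\end{proposition}

\begin{proof}
We use induction on the height of $M$. If $M=\one$ then $N=A$. Otherwise
choose $j$ with $\epv j(M)>0$, and put
\[
A'=\ev jA,\qquad Y=(\ev jM)\circ N,\qquad n=\epv j(A').
\]
By Proposition \ref{prop-Phi}(2) and induction, $A'$ is the cosocle of $Y$ and
occurs once in $Y$. By (K1) and Proposition \ref{prop-Phi}(1),(3),
\[
\epv j(Y)\le\epv j(M)-1+\mu_j=n .
\]
Since $M\circ N$ is a nonzero quotient of $L(j)\circ Y$, it suffices to prove
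both assertions for $L(j)\circ Y$.

This module is filtered by the $L(j)\circ K$, where $K$ runs over the
composition factors of $Y$. We have $\epv j(K)\le n<\epv j(A)$. By (K2), $A$
can occur in $L(j)\circ K$ only as its cosocle, which happens exactly when
$K\cong A'$. So $A$ occurs once in $L(j)\circ Y$.

Now let $Q$ be any simple quotient of $L(j)\circ Y$. Then $\epv j(Q)\le n+1$.
Adjunction gives a nonzero map $Y\to e_j^\vee Q$, so $A'=\cosoc Y$ is a
composition factor of $e_j^\vee Q$. As $\epv j(A')\ge\epv j(Q)-1$, (K3) forces
$A'\cong\ev jQ$. Hence $Q\cong A$.
\end{proof}

\subsection{Simple modules in $\Rep^{\Lambda_i}$}

Fix $i\in I$, and let $\Sc$ be the set of simple modules in $\Rep^{\Lambda_i}$
other than $\one$. If $A\in\Sc$, then every word of $A$ begins with $i$ and
$\epv i(A)=1$. The words of $\et jA$ are initial segments of words of $A$, so
$\et jA$ is zero, or $\one$, or an element of $\Sc$. Hence every element of
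$\Sc$ is reached from $L(i)$ by operators $\ft j$ without leaving $\Sc$.

Cyclotomic paths have positive length, so we must remove the first letter of
$A$ even when $\mu_i>0$. For $A\in\Sc$ we therefore put $A^\flat=\ev iA$,
write $\Phi(A^\flat)=M^\flat\otimes N$, and define
\[
\Theta(A)=\fv iM^\flat\otimes N\ \in\ \B\otimes\B_\mu .
\]
Since $\epv i(A^\flat)=0$, Proposition \ref{prop-Phi}(1) gives
$\epv i(M^\flat)=0$. Thus
\begin{equation}\label{eq-Theta}
\Psi_i(A)=z_i^1\otimes A^\flat,\qquad
(\Psi_i\otimes\id)\,\Theta(A)=z_i^1\otimes\Phi(A^\flat).
\end{equation}

\begin{proposition}\label{prop-Theta}
Let $A\in\Sc$ and $\Theta(A)=M\otimes N$.
\begin{enumerate}
\item $\cosoc\pr_{\Lambda_i}(M\circ N)\cong A$. In particular there is a
surjection $M\circ N\onto A$.
\item If $\ft jA\in\Sc$, then $\Theta(\ft jA)=\ft j\Theta(A)$ and
$\ph_j(\Theta(A))=\ph_j^\mu(A)$.
\end{enumerate}
\end{proposition}

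\begin{proof}
(1) By Proposition \ref{prop-head}, the module $Y=M^\flat\circ N$ has cosocle
$A^\flat$. This gives a surjection $L(i)\circ Y\onto A$. Let $K$ be the kernel
of $L(i)\circ M^\flat\onto M$. By (K2) no word of $K$ begins with $i$, whereas
every word of $A$ does. So $\HOM(K\circ N,A)=0$ by adjunction, and the
surjection factors through $M\circ N$. On the other hand, for any $Q\in\Sc$,
adjunction and (K3) give
\[
\HOM(M\circ N,Q)\hookrightarrow\HOM(L(i)\circ Y,Q)
\hookrightarrow\HOM(Y,e_i^\vee Q)=\HOM(Y,Q^\flat).
\]
The last space has dimension one if $Q\cong A$, and is zero otherwise.

(2) The left factors of $\Psi_i(A)$ and $\Psi_i(\ft jA)$ are both $z_i^1$, so
$\ft j$ acts on the right factor of $z_i^1\otimes A^\flat$. This means that
$(\ft jA)^\flat=\ft jA^\flat$ and
\[
\ep_j(z_i^1)<\ph_j(A^\flat)\le\ph_j^\mu(A^\flat)=\ph_j(\Phi(A^\flat)).
\]
Hence $\ft j$ also acts on the right factor of $z_i^1\otimes\Phi(A^\flat)$,
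and sends this element to $z_i^1\otimes\Phi((\ft jA)^\flat)$. The first claim
now follows from \eqref{eq-Theta}, because $\Psi_i\otimes\id$ is an injective
morphism. As $\ft j$ acts on the right in both products in \eqref{eq-Theta},
we also have $\ep_j(\Theta(A))=\ep_j(A^\flat)=\ep_j(A)$. The second claim
follows, since $\Theta(A)$ has weight $\mu+\wt A$.
\end{proof}

\section{The family of modules $T_p$}\label{sec-T}

Let $p$ be any path in $B^{1,1}$. Cut $p$ into \emph{blocks} at the nodes where
it passes from one bead to the next. To a block with one step $j$ attach
$L(j)$. To a block with two steps $j,j'$ attach the two-dimensional module
$L(j)\circ L(j')$. Let $T_p$ be the outer tensor product of these modules in
order, with $T_p=\one$ if $p$ is empty. Call $\psi_r$ a \emph{joint} if the
$r$th and $(r+1)$st steps of $p$ lie in different blocks, and let every joint
act on $T_p$ by zero.

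\begin{lemma}\label{lem-T}
\mbox{}
\begin{enumerate}
\item $T_p$ is a simple $R(\gamma_p)$-module. Its words are the color sequences
of the paths equivalent to $p$, and equivalent paths give isomorphic modules.
\item If $p$ ends at $b$, then $\ep_j(T_p)\le\ep_j(b)$ for all $j$.
\item $\ft jT_p\cong T_{p\star j}$ if $p\star j$ is a path, and
$\fv jT_p\cong T_{j\star p}$ if $j\star p$ is a path.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The words are as stated by construction. Only the relations that involve a
joint need checking. Their left sides vanish, so we must see that the right
sides of \eqref{eq-dot}--\eqref{eq-braid} do too. Each $x_r$ is nilpotent.
Hence $x_r^2=0$ on a block $L(j)\circ L(j)$, and $x_r=0$ on the other blocks,
whose word spaces are one-dimensional. Now (B1) gives \eqref{eq-dot} and
\eqref{eq-square}. By (B2), the right side of \eqref{eq-braid} is either zero
or $x_r+x_{r+2}$ with both positions in single beads, so it acts by zero.

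The module attached to a block is simple: for a double bead this is in (K1),
and for a diamond the crossing is invertible and exchanges the two word
spaces. So $T_p$ is simple. Its character depends only on the equivalence
class of $p$.

(2) A word of $T_p$ that ends in $n$ letters $j$ comes from a path that enters
$b$ along $n$ consecutive $j$-arrows.

(3) The module $T_p\boxtimes L(j)$ embeds in the restriction of
$T_{p\star j}$. If the new step is a block by itself, the embedding is the
identity. Otherwise it is given on the last block by
$L(j')\boxtimes L(j)\subset L(j')\circ L(j)$. Adjunction gives
$T_p\circ L(j)\onto T_{p\star j}$, which is the first claim. The second is
symmetric.
\end{proof}

For $p$ of length $k$, the module $T_p$ has the character of the module
$T_{p;k}$ defined in \cite[Section 6]{KV}, so the two are isomorphic.

\section{Main theorems}\label{sec-main}

Fix $i\in I$ and a node $b_0$ of $B^{1,1}$ with $\ph(b_0)=\Lambda_i$. We apply
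Section \ref{sec-Phi} with $\mu=\ep(b_0)$. Every nonempty path from $b_0$ is
cyclotomic of tail weight $(\mu,\Lambda_i)$. For a path $p$ of length $k$ we
write
\[
\ev pA=\ev{p(k-1)}\cdots\ev{p(1)}\ev{p(0)}A .
\]

\subsection{Existence theorem}

For $\mu$ fundamental, the following theorem contains Theorem 7.1 and
Conjecture 7.2 of \cite{KV}.

\begin{theorem}\label{thm-exist}
Let $A\in\Rep^{\Lambda_i}$ be a simple $R(\nu)$-module with $|\nu|\ge1$.
\begin{enumerate}
\item There is a nonempty path $p$ from $b_0$ such that $\ev pA$ is a simple
module in $\Rep^\mu$.
\item Let $r(A)$ be the least length of such a path. All such paths $p$ of
length $r(A)$ are equivalent and give the same module $\Rc(A)=\ev pA$. We have
$\Theta(A)=T_p\otimes\Rc(A)$ and
\[
\cosoc\pr_{\Lambda_i}\bigl(T_p\circ\Rc(A)\bigr)\cong A .
\]
In particular there is a surjection
$\pr_{\Lambda_i}(T_p\circ\Rc(A))\onto A$.
\end{enumerate}
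\end{theorem}

The theorem holds for every choice of $b_0$. It therefore also applies to a
path whose length is minimal among several choices of $b_0$. The proof needs
one lemma.

\begin{lemma}\label{lem-path}
For $A\in\Sc$, the left factor of $\Theta(A)$ is $T_p$ for some nonempty path
$p$ from $b_0$.
\end{lemma}

\begin{proof}
This holds for $A=L(i)$, since $\Theta(L(i))=L(i)\otimes\one$. So it suffices
to pass from $A$ to $\ft jA$ when both lie in $\Sc$. Let
$\Theta(A)=T_p\otimes N$, where $p$ runs from $b_0$ to $b$. By Proposition
\ref{prop-Theta}(2) we have $\Theta(\ft jA)=\ft j(T_p\otimes N)$, and there is
nothing to prove if $\ft j$ acts on $N$.

If $\ft j$ acts on $T_p$, then $\ph_j^\mu(A)=\ph_j(T_p\otimes N)=\ph_j(T_p)$.
Also $\ph_j^{\Lambda_i}(A)=\ph_j^{\Lambda_i}(\ft jA)+1>0$, because
$\ft jA\in\Rep^{\Lambda_i}$. Since $\delta_{ij}-\mu_j=\ph_j(b_0)-\ep_j(b_0)$,
equation \eqref{eq-weight} and Lemma \ref{lem-T}(2) give
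\begin{equation}\label{eq-key}
0<\ph_j^{\Lambda_i}(A)=\delta_{ij}-\mu_j+\ph_j(T_p)
=\ph_j(b)-\ep_j(b)+\ep_j(T_p)\le\ph_j(b).
\end{equation}
So a $j$-arrow leaves $b$, and $\ft jT_p\cong T_{p\star j}$ by Lemma
\ref{lem-T}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
By Lemma \ref{lem-path} we have $\Theta(A)=T_p\otimes N$ for a path $p$ from
$b_0$ of some length $k\ge1$. Suppose that $q\star s$ is equivalent to $p$ and
that $q$ is nonempty. We claim that $\ev qA\ne0$ and
\begin{equation}\label{eq-strip}
\Phi(\ev qA)=T_s\otimes N .
\end{equation}
If $q$ has length $1$, this follows from the definition of $\Theta$ and Lemma
\ref{lem-T}(3). The same lemma and Proposition \ref{prop-Phi}(2) allow us to
move the first step of $s$ to the end of $q$, and the claim follows by
induction. By Proposition \ref{prop-Phi}(1), $\ev qA$ lies in $\Rep^\mu$ if
and only if $s$ is empty, and then $\ev qA=N$. In particular (1) holds.

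This accounts for every nonempty path $q$ from $b_0$ of length at most $k$,
with one exception: $q$ has length $k$, and $p$ and $q$ end at the two
different middle nodes of a diamond. In that case $q=q'\star j'$, where
$q'\star j$ is equivalent to $p$ and $j\ne j'$. The path $q'$ is nonempty,
since only one arrow leaves $b_0$. By \eqref{eq-strip}, the module
$E=\ev{q'}A$ has $\Phi(E)=L(j)\otimes N$, so $\epv j(E)>\mu_j$. If
$\ev qA\ne0$, then $E$ is a quotient of $L(j')\circ\ev qA$, and (K1) gives
$\epv j(\ev qA)\ge\epv j(E)>\mu_j$. So $\ev qA$ is not a simple module in
$\Rep^\mu$.

Thus $r(A)=k$, the shortest paths in (1) are exactly those equivalent to $p$,
and $\Rc(A)=N$. The statement about the cosocle is Proposition
\ref{prop-Theta}(1).
\end{proof}

\begin{remark}\label{rem-algorithm}
The algorithm of \cite{KV} first applies $\ev i$ to $A$. It then repeatedly
applies some $\ev j$ for which $\epv j$ exceeds $\mu_j$, until there is no
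such $j$. By Proposition \ref{prop-Phi}, each of these later steps fixes the
right factor of $\Phi$ and applies $\ev j$ to the left factor. So every run of
the algorithm stops at $\Rc(A)$, and its colors spell a word of $T_p$. The pair
constructed in \cite{KV} is therefore the pair in Theorem \ref{thm-exist}.
\end{remark}

\begin{remark}
If $i$ is not the color of a double bead, then $\mu_i=0$, and $\Theta=\Phi$ on
$\Sc$ by Proposition \ref{prop-Phi}. Proposition \ref{prop-head} then gives
$\cosoc(T_p\circ\Rc(A))\cong A$, with no need for $\pr_{\Lambda_i}$.
\end{remark}

\subsection{The action of the crystal operators}

Let $A$, $p$ and $\Rc(A)$ be as in Theorem \ref{thm-exist}(2). For $\mu$
fundamental, the next two statements are Theorems 7.10 and 7.11 of \cite{KV}.

\begin{theorem}\label{thm-e}
Suppose that $\et jA\ne0$. If $i$ is the color of a double bead, suppose also
that $|\nu|>1$. Then there is a surjection
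\begin{align*}
(\et jT_p)\circ\Rc(A)&\onto\et jA&&\text{if }\ep_j(T_p)>\ph_j^\mu(\Rc(A)),\\
T_p\circ\et j\Rc(A)&\onto\et jA&&\text{if }\ep_j(T_p)\le\ph_j^\mu(\Rc(A)).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm-f}
Suppose that $\pr_{\Lambda_i}\ft jA\ne0$. Then there is a surjection
\begin{align*}
(\ft jT_p)\circ\Rc(A)&\onto\ft jA&&\text{if }\ep_j(T_p)\ge\ph_j^\mu(\Rc(A)),\\
T_p\circ\ft j\Rc(A)&\onto\ft jA&&\text{if }\ep_j(T_p)<\ph_j^\mu(\Rc(A)).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm-e} and \ref{thm-f}]
In Theorem \ref{thm-f} we have $\ft jA\in\Sc$. Hence
$\Theta(\ft jA)=\ft j(T_p\otimes\Rc(A))$ by Proposition \ref{prop-Theta}(2).
Evaluate the right side by \eqref{eq-f-tensor}, and apply Proposition
\ref{prop-Theta}(1) to $\ft jA$.

In Theorem \ref{thm-e}, first let $|\nu|>1$. Then $\et jA\in\Sc$, so
$\Theta(A)=\ft j\Theta(\et jA)$. That is,
$\Theta(\et jA)=\et j(T_p\otimes\Rc(A))$. Evaluate the right side by
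\eqref{eq-e-tensor}, and apply Proposition \ref{prop-Theta}(1) to $\et jA$.
If $|\nu|=1$, then $j=i$, $T_p=A=L(i)$ and $\Rc(A)=\one$, and $\mu_i=0$ by
hypothesis. So $\ep_i(T_p)=1>0=\ph_i^\mu(\one)$, and the required surjection
is $\one\circ\one\cong\one$.
\end{proof}

\begin{example}
In type $A^{(2)}_4$ let $i=0$, so that $b_0$ is the middle node of the bead
$00$ and $\mu=\Lambda_0$. Label paths by their colors and take $A=T_{012100}$.
Removing $0,1,2,1$ leaves $L(0)\circ L(0)$, which has $c_0=1$. So exactly one
more letter is removed, and $\Theta(A)=T_{01210}\otimes L(0)$. This last step,
which stops inside a double bead, is of the kind for which \cite{KV} uses the
classification in rank $2$. Since
$\ep_0(T_{01210})=1>0=\ph_0^\mu(L(0))$, Theorem \ref{thm-e} gives
$T_{0121}\circ L(0)\onto\et0A=T_{01210}$.
\end{example}

\end{document}
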